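\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}

\begin{document}

\title{The constant term and uniform large gap asymptotics\\ for the Pearcey determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Xu and Zhang obtained the large $s$ asymptotics of the logarithm of the Pearcey determinant on $(-s,s)$ up to an undetermined constant. We prove that this constant is $2\zeta'(-1)+\frac{11}{36}\ln 2-\frac16\ln 3$. We also obtain an expansion to all orders, which allows non-symmetric intervals and is uniform as the parameter of the kernel grows, up to the regime where the Pearcey process splits into two Airy processes. The proof is a steepest descent analysis of a $3\times3$ Riemann-Hilbert problem with shrinking local parametrices.
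\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction and statement of the results}
Br\'ezin and Hikami \cite{BH1,BH} found that, for a Gaussian Hermitian matrix with an external source, two components of the limiting spectrum can merge at a point where the density vanishes like a cube root. The eigenvalues near such a cusp are described by the Pearcey kernel
\begin{equation}\label{kernel}
K^\Pe(x,y;\rho)=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-\rho p(x)q(y)}{x-y},\qquad \rho\in\R,
\end{equation}
where
\[
p(x)=\frac1{2\pi}\int_{\R}e^{-\frac14t^4-\frac\rho2t^2+itx}\ud t,\qquad
q(y)=\frac1{2\pi}\int_{\Sigma}e^{\frac14t^4+\frac\rho2t^2+ity}\ud t .
\]
Here $\Sigma$ has one branch from $e^{\pi i/4}\infty$ to $e^{3\pi i/4}\infty$ and one from $e^{5\pi i/4}\infty$ to $e^{7\pi i/4}\infty$. The same kernel governs cusps of non-intersecting Brownian motions \cite{BK,TW}, of random plane partitions \cite{OR} and of Wigner-type matrices \cite{EKS}.

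We study the logarithm of the probability that the Pearcey process has no point in $(m-s,m+s)$,
\[
F(s,m;\rho):=\ln\det\left(I-K^\Pe\right)_{L^2(m-s,m+s)} .
\]
Dai, Xu and Zhang \cite[Theorem 1.1]{DXZ} proved that, for bounded $\rho$ and $s\to+\infty$,
\begin{equation}\label{old}
F(s,0;\rho)=-\frac{9s^{\frac83}}{2^{\frac{17}3}}+\frac{\rho s^2}4-\frac{\rho^2s^{\frac43}}{2^{\frac{10}3}}-\frac29\ln s+\frac{\rho^4}{216}+C+\Boh(s^{-\frac23}),
\end{equation}
and left the evaluation of $C$ as an open problem. Our first result solves it. It also improves the error term and allows the centre of the interval to move.

\begin{theorem}\label{thm1}
The constant in \eqref{old} is
\begin{equation}\label{C}
C=2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3=-0.3021\ldots,
\end{equation}
where $\zeta$ is the Riemann zeta function. Moreover, as $s\to+\infty$,
\begin{align}
F(s,m;\rho)={}&-\frac{9s^{\frac83}}{2^{\frac{17}3}}+\frac{\rho s^2}4-\frac{\rho^2s^{\frac43}}{2^{\frac{10}3}}-\frac{m^2s^{\frac23}}{2^{\frac53}}+\frac{\rho m^2}6-\frac29\ln s+\frac{\rho^4}{216}+C\nonumber\\
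&-\frac18\ln\left[\Big(1-\frac{2^{\frac23}\rho}{3s^{\frac23}}\Big)^2-\frac{4m^2}{9s^2}\right]+\Boh(s^{-\frac83}),\label{new}
\end{align}
uniformly for $\rho$ in compact subsets of $\R$ and $m/s$ in compact subsets of $(-1/\sqrt6,1/\sqrt6)$.
\end{theorem}

This is a special case of an expansion in which $\rho$ may be of order $s^{2/3}$. Introduce the variables
\begin{equation}\label{vars}
n=\Big(\frac s2\Big)^{\frac43},\quad r=\frac\rho3\Big(\frac2s\Big)^{\frac23},\quad \nu=\frac{2m}{3s},\quad \delta_\pm=1-r\pm\nu,\quad \delta=\min(\delta_+,\delta_-),
\end{equation}
the region
\[
\mathcal D=\{(r,\nu)\in\R^2:\ r+|\nu|\le1,\ \ 27\nu^2<2(1+r)^3\},
\]
on which $0\le\delta<2$, and the polynomial
\begin{equation}\label{f0}
f_0(r,\nu)=-\frac38(1-r)^3(3+r)-\frac92\nu^2(1-r).
\end{equation}

\begin{theorem}\label{thm2}
There are polynomials $f_1,f_2,\dots$ in $r,\nu,1/\delta_+,1/\delta_-$ with the following property. For every integer $\ell\ge1$ and every compact set $\mathcal K\subset\mathcal D$,
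\begin{equation}\label{uniform}
F=n^2f_0-\frac16\ln n-\frac18\ln(\delta_+\delta_-)+C_0+\sum_{k=1}^{\ell-1}\frac{f_k}{n^{2k}}+\Boh\left((n^2\delta^3)^{-\ell}\right)
\end{equation}
as $n^2\delta^3\to+\infty$, uniformly for $(r,\nu)\in\mathcal K$. Here $f_k=\Boh(\delta^{-3k})$ on $\mathcal K$, and
\begin{equation}\label{C0}
C_0=2\zeta'(-1)+\frac1{12}\ln2-\frac16\ln3 .
\end{equation}
\end{theorem}

The coefficients $f_k$ are given by a finite residue computation; see \eqref{fk}. The set $\mathcal K$ may meet the lines $\delta=0$. For $m=0$ the theorem covers the range $|\rho|<3(s/2)^{2/3}$, and at the upper end it remains valid until $n^2\delta^3$ becomes bounded. That is the scale on which Bertola and Cafasso \cite{BC} showed that the determinant factorizes into two Tracy-Widom distributions; see also \cite{ACV}. We make no claim on or beyond the curve $27\nu^2=2(1+r)^3$, where our steepest descent contours cease to be available.

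The leading term of \eqref{old} was predicted in \cite{BH}. After \cite{DXZ}, constant terms were found for the thinned Pearcey process by Dai, Xu and Zhang \cite{DXZ2} and by Charlier and Moreillon \cite{CM}. Those expansions have a different form and do not cover the gap probability itself. The hard edge analogue of \eqref{old} is due to Yao and Zhang \cite{YZ}. To our knowledge, the value of $C$ has remained unknown.

It was proposed in \cite{DXZ} to find $C$ from the sine kernel by letting $\rho\to-\infty$. That route leaves $\mathcal D$ at $r=-1$. We instead increase $\rho$ until the Airy regime is reached, and use the constant in the Tracy-Widom tail \cite{DIK,BBD}. Finding a constant by integrating a uniform differential identity up to a known regime is the strategy of \cite{Kra,DIK,FK}. The Riemann-Hilbert (RH) setting, the Riemann surface and the form of the parametrices come from \cite{BK,DXZ}. Two further ingredients are needed. One is a choice of contours that works throughout $\mathcal D$. The other is an error analysis that survives as $\delta\to0$, when the local disks shrink and the final jump matrices are no longer close to the identity. We obtain it by lifting the singular integral equation to the Riemann surface.

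Section \ref{sec2} expresses the derivatives of $F$ as residues at infinity. Section \ref{sec3} introduces the auxiliary functions and the contours. The steepest descent analysis \cite{DZ} is in Section \ref{sec4}, and the theorems are proved in Section \ref{sec5}. The appendices treat the Bessel parametrix and the Airy limit. The expansion \eqref{old} is not used in the proofs.

Throughout, $E_{jk}$ are the $3\times3$ matrix units, $\sigma_2,\sigma_3$ are Pauli matrices, $\omega=e^{2\pi i/3}$, and $[z^{-1}]$ denotes the coefficient of $z^{-1}$ at infinity. The $+$ side of a contour is on its left.

\section{Differential identities for the Fredholm determinant}\label{sec2}
\subsection{A Riemann-Hilbert characterization of the Pearcey kernel}
The facts in this subsection are from \cite{BK}, in the form given in \cite[Section 2.1]{DXZ}. For $\pm\Im x>0$ put $(\chi_1,\chi_2,\chi_3)=(\omega^{\mp1},\omega^{\pm1},1)x^{1/3}$ and
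\[
\Theta(x)=\diag(\theta_1,\theta_2,\theta_3),\qquad \theta_j=\tfrac34\chi_j^4+\tfrac\rho2\chi_j^2 .
\]
Let $Z(x)$ be the matrix with columns $(\chi_j^{-1},1,\chi_j)^t$, the first column being multiplied by $-1$ when $\Im x>0$.

\begin{rhp}\label{rhpPsi}
The function $\Psi(x)$ is bounded near $0$ and analytic off the six rays with arguments $0,\frac\pi4,\frac{3\pi}4,\pi,-\frac{3\pi}4,-\frac\pi4$, all oriented from left to right. On these rays $\Psi_+=\Psi_-J_k$, $k=0,\dots,5$, respectively, where
\begin{align*}
J_0&=E_{12}-E_{21}+E_{33},&J_1&=I+E_{21}+E_{23},&J_2&=I+E_{31}+E_{32},\\
J_3&=E_{13}-E_{31}+E_{22},&J_4&=I+E_{31}-E_{32},&J_5&=I+E_{21}-E_{23}.
\end{align*}
As $x\to\infty$,
\begin{equation}\label{Psiinf}
\Psi(x)=\Psi_\infty\left(I+\Boh(x^{-1})\right)Z(x)e^{\Theta(x)},
\end{equation}
where $\Psi_\infty(\rho)$ is an explicit nonzero multiple of a unit lower triangular matrix.
\end{rhp}

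The columns of the solution have the form $(p_j,p_j',p_j'')^t$, where the $p_j$ are integrals of $e^{-t^4/4-\rho t^2/2+itx}$ over suitable contours. Accordingly, \eqref{Psiinf} extends to a complete asymptotic series, is locally uniform for complex $\rho$, and may be differentiated. Let $\Psi^{\uparrow}$ and $\Psi^{\downarrow}$ be the entire continuations of $\Psi$ from the sectors containing $i$ and $-i$. Then $\Psi^\downarrow=\Psi^\uparrow(I-E_{12}-E_{13})$, and
\begin{equation}\label{KPsi}
K^\Pe(x,y;\rho)=\frac{(0,1,1)\,\Psi^\uparrow(y)^{-1}\Psi^\uparrow(x)\,(1,0,0)^t}{2\pi i(x-y)} .
\end{equation}

\subsection{Differential equations for $\Psi$}
By \cite[Section 2.2]{DXZ},
\begin{equation}\label{Lax}
\partial_x\Psi=A\Psi,\qquad A=\begin{pmatrix}0&1&0\\0&0&1\\x&\rho&0\end{pmatrix},\qquad
\partial_\rho\Psi=\frac12\begin{pmatrix}0&0&1\\x&\rho&0\\1&x&\rho\end{pmatrix}\Psi .
\end{equation}

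\begin{lemma}\label{lemdiag}
Let $y_j\sim\chi_j$ be the roots of $y^3-\rho y=x$. As $x\to\infty$ with $\arg x\to\pi/2$,
\[
(\Psi^{-1}\Psi')_{jj}=y_j-\tfrac1{27}y_j^{-7}(1+o(1)).
\]
\end{lemma}
\begin{proof}
Let $\mathsf V$ have columns $(1,y_k,y_k^2)^t$, and put $D=\diag(y_k)$ and $M=\mathsf V^{-1}\mathsf V'=\Boh(x^{-1})$. Differentiating $A\mathsf V=\mathsf VD$ gives $M_{kl}=-y_k'/(y_k-y_l)$ for $k\ne l$. The rank one projection $\Pi=\mathsf V^{-1}\Psi E_{jj}\Psi^{-1}\mathsf V$ satisfies $\Pi'=[D-M,\Pi]$. By \eqref{Psiinf}, $\Pi=E_{jj}+\Boh(x^{-1/3})$ and $\Pi'=\Boh(x^{-4/3})$. Hence, for $k\neq j$,
\[
\Pi_{kj}\sim-\frac{y_k'}{(y_j-y_k)^2},\qquad \Pi_{jk}\sim\frac{y_j'}{(y_j-y_k)^2},\qquad
\Pi_{kk}=\frac{\Pi_{kj}\Pi_{jk}}{\Pi_{jj}}\sim-\frac{y_j'y_k'}{(y_j-y_k)^4}.
\]
Since $(\Psi^{-1}\Psi')_{jj}=\tr(D\Pi)$, $\tr\Pi=1$ and $y_k'\sim1/(3y_k^2)$,
\[
(\Psi^{-1}\Psi')_{jj}-y_j=\sum_{k\ne j}(y_k-y_j)\Pi_{kk}\sim\frac1{9y_j^7}\sum_{l=1}^2\frac{\omega^l}{(1-\omega^l)^3}=-\frac1{27y_j^7}.\qedhere
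\]
\end{proof}

\subsection{Differential identities for $F$}
Put
\[
\psi(z)=\Psi^\uparrow(m+sz),\qquad \mathbf f=\psi\,(1,0,0)^t,\qquad \mathbf h^t=\frac1{2\pi i}(0,1,1)\psi^{-1}.
\]
By \eqref{KPsi}, $F=\ln\det(I-K)$, where $K$ acts on $L^2(-1,1)$ with kernel $\mathbf h^t(v)\mathbf f(z)/(z-v)$. This kernel is integrable in the sense of \cite{IIKS,DIZ}, with the following RH problem.

\begin{rhp}\label{rhpY}
The function $Y$ is analytic in $\C\setminus[-1,1]$, satisfies $Y_+=Y_-(I-2\pi i\,\mathbf f\mathbf h^t)$ on $(-1,1)$, has at most logarithmic singularities at $\pm1$, and is $I+\Boh(z^{-1})$ at infinity.
\end{rhp}

Let $\partial$ be any directional derivative in the parameters $(n,r,\nu)$ at fixed $z$. The next identity is of the type introduced by Jimbo, Miwa and Ueno \cite{JMU}; compare \cite{BD}.

\begin{proposition}\label{propdiff}
If RH problem \ref{rhpY} is solvable, then $\det(I-K)>0$ and
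\begin{equation}\label{diffid}
\partial F=[z^{-1}]\tr\left(Y^{-1}Y'\,\partial\psi\,\psi^{-1}\right).
\end{equation}
\end{proposition}
\begin{proof}
Since $\mathbf h^t\mathbf f=0$, we have $\det Y=1$ and $Y_+\mathbf f=Y_-\mathbf f=:\mathbf F$. The jump condition gives
\[
Y(\xi)=I+\int_{-1}^1\frac{\mathbf F(v)\mathbf h^t(v)}{\xi-v}\ud v ,
\]
and hence $(I-K)\mathbf F=\mathbf f$. Partial fractions then show that, for $\xi\notin[-1,1]$,
\begin{equation}\label{res}
(I-K)\frac{Y(\xi)^{-1}\mathbf F}{\xi-\cdot}=\frac{\mathbf f}{\xi-\cdot}.
\end{equation}
The components of the right-hand sides span a dense subspace. As $K$ is compact, $I-K$ is invertible. Its determinant is a probability, so it is positive.

By \eqref{Lax}, $B=\partial\psi\,\psi^{-1}$ is a polynomial in $z$. Thus, integrating over a large circle,
\[
\partial K(z,v)=\mathbf h^t(v)\frac{B(z)-B(v)}{z-v}\mathbf f(z)=\frac1{2\pi i}\oint\frac{\mathbf h^t(v)B(\xi)\mathbf f(z)}{(\xi-z)(\xi-v)}\ud\xi .
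\]
Using \eqref{res}, we obtain
\[
\partial F=-\tr\left((I-K)^{-1}\partial K\right)=-\frac1{2\pi i}\oint\int_{-1}^1\frac{\mathbf h^t(v)B(\xi)Y(\xi)^{-1}\mathbf F(v)}{(\xi-v)^2}\ud v\ud\xi ,
\]
which is \eqref{diffid}.
\end{proof}

\section{Auxiliary functions}\label{sec3}
\subsection{The $w$-functions}
Let $\mathsf z(w)=(3w-w^3)/2$. As in \cite[Section 3.1]{DXZ}, let $w_1,w_2,w_3$ be the inverse branches with $w_3<w_1<w_2$ on $(-1,1)$. The function $w_2$ is analytic off $[1,\infty)$ and $w_3$ is analytic off $(-\infty,-1]$. The function $w_1$ maps the complement of both cuts conformally onto
\[
\widehat{\mathcal R}_1=\{w:(\Re w)^2-\tfrac13(\Im w)^2<1\}.
\]
It is exchanged with $w_2$ across $(1,\infty)$ and with $w_3$ across $(-\infty,-1)$. We have $w_j(z)\sim-2^{1/3}\chi_j(z)$ at infinity, and
\begin{equation}\label{wloc}
w_1(z)=\pm1\mp\sqrt{2/3}\,(1\mp z)^{\frac12}+\Boh(1\mp z),\qquad z\to\pm1 .
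\end{equation}

\subsection{The $\lambda$-functions}
Define
\[
g(w)=n\left(\tfrac34w^4-\tfrac32(2-r)w^2-3\nu w\right),\qquad \lambda_j=\frac{g(w_j)}n,\qquad G=n\diag(\lambda_1,\lambda_2,\lambda_3).
\]
For $\nu=0$ these are constant multiples of the $\lambda$-functions of \cite{DXZ}.

\begin{lemma}\label{leminf}
We have $\Theta(m+sz)-G(z)=\Boh(1)$ as $z\to\infty$. Let $x(w)=m+s\mathsf z(w)$, and let $y(w)\sim-n^{1/4}w$ solve $y^3-\rho y=x(w)$ near $w=\infty$. Then
\begin{equation}\label{bk}
y(w)x'(w)-g'(w)=-n\sum_{k\ge1}kb_kw^{-k-1},
\end{equation}
where
\[
b_1=3\nu(1-r),\quad b_2=1-\tfrac32r+\tfrac12r^3+\tfrac32\nu^2,\quad b_4=\tfrac54-2r+r^3-\tfrac14r^4+\tfrac32(2-r)\nu^2 .
\]
\end{lemma}
\begin{proof}
By scaling we may take $n=1$, so that $\rho=3r$. Put $\chi=-w(1-3w^{-2}-3\nu w^{-3})^{1/3}$. Then $\chi^3=x(w)$ and $\chi(w_j(z))=\chi_j(m+sz)$. From $y=\chi+r\chi^{-1}-\frac13r^3\chi^{-5}+\frac13r^4\chi^{-7}+\Boh(\chi^{-9})$ we get
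\[
\int y\ud x=\tfrac34\chi^4+\tfrac32r\chi^2+\text{const}+\tfrac12r^3\chi^{-2}-\tfrac14r^4\chi^{-4}+\Boh(\chi^{-6}).
\]
Up to $\Boh(w^{-5})$, the binomial series gives
\begin{align*}
\chi^4&=w^4-4w^2-4\nu w+2+4\nu w^{-1}+(2\nu^2+\tfrac43)w^{-2}+4\nu w^{-3}+(4\nu^2+\tfrac53)w^{-4},\\
\chi^2&=w^2-2-2\nu w^{-1}-w^{-2}-2\nu w^{-3}-(\nu^2+\tfrac43)w^{-4},
\end{align*}
and $\chi^{-2}=w^{-2}+2w^{-4}$, $\chi^{-4}=w^{-4}$. Both claims follow.
\end{proof}

The three differences of the $\lambda_j$ are values of a single function. Put
\[
Q(t)=t^3-2(1+r)t-4\nu,\qquad H(t)=\tfrac{3\sqrt3}4\sqrt{4-t^2}\,Q(t),
\]
with the principal square root. If $\{i,j,k\}=\{1,2,3\}$, then $w_i+w_j=-w_k$ and $w_i^2+w_j^2=6-w_k^2$. Hence $(w_i-w_j)^2=3(4-w_k^2)$ and $\lambda_i-\lambda_j=\frac34(w_i-w_j)Q(w_k)$, that is,
\begin{equation}\label{H}
\lambda_2-\lambda_3=H(w_1),\qquad \lambda_1-\lambda_3=H(w_2),\qquad \lambda_2-\lambda_1=H(w_3).
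\end{equation}
Let $(r,\nu)\in\mathcal D$. The discriminant $16(2(1+r)^3-27\nu^2)$ of $Q$ is positive, the critical points of $Q$ lie in $(-2,2)$, and $Q(\pm2)=\pm4\delta_\mp$. So $Q$ has roots
\[
-2\le q_1<q_2<q_3\le2 .
\]
Their sum is zero, which forces $q_1<0$ and $|q_2|<1$.

\subsection{The contours}
\begin{proposition}\label{propGamma}
Every point of $\mathcal D$ has a neighbourhood for which there are $c>0$ and two fixed disjoint smooth curves $\Gamma^\pm$ with the following properties. Each is symmetric about $\R$ and meets $\R$ only once, in $(-1,1)$. The curve $\Gamma^-$ lies to the left of $\Gamma^+$. In the upper half-plane, $\Gamma^\pm$ has limiting tangent direction $\frac\pi2\mp\eta'$ at infinity, with $0<\eta'<\frac\pi4$. For all $(r,\nu)$ in the neighbourhood,
\begin{equation}\label{estGamma}
\pm\Re(\lambda_2-\lambda_3)\le-c(1+|z|)^{\frac43},\qquad z\in\Gamma^\pm .
\end{equation}
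\end{proposition}
\begin{proof}
Fix the point of $\mathcal D$. For $t=x+iy$ with $y>0$ we have
\begin{equation}\label{alpha}
\Re H=|H|\sin\alpha,\qquad \alpha(t)=\tfrac12\arg(t-2)+\tfrac12\arg(t+2)+\sum_{j=1}^3\arg(t-q_j),
\end{equation}
with all arguments in $(0,\pi)$. Note that $-4/y\le\partial_x\alpha<0$.

For real $a,b$, we have $\arg(t-a)+\arg(t-b)<\pi$ when $x>(a+b)/2$. Apply this to the pairs $(-2,2)$, $(q_1,q_3)$ and $(q_2,q_2)$, whose midpoints lie in $(-1,1)$. It gives $\alpha(1+iy)<2\pi$, and in the same way $\alpha(-1+iy)>2\pi$. So there is a unique $\gamma(y)\in(-1,1)$ with $\alpha(\gamma(y)+iy)=2\pi$. By the implicit function theorem, $\gamma$ is smooth and $\gamma'(y)\to0$ as $y\to\infty$.

On $\R$, the boundary values of $\alpha$ are at least $5\pi/2$ to the left of $q_2$ and at most $3\pi/2$ to its right. Hence $\gamma(0+)=q_2$. As $H'(q_2)<0$, the set $\Re H=0$ is a smooth symmetric arc near $q_2$, so $\gamma$ extends to a smooth even function on $\R$.

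For small $\eta>0$, the curves
\[
t^\pm(y)=\gamma(y)\pm\eta\sqrt{1+y^2}+iy,\qquad y\in\R,
\]
lie in $\widehat{\mathcal R}_1$. We claim that $\pm\Re H(t^\pm)<0$. For $|y|\le y_0$, with $y_0$ and $\eta$ small, this holds because $\Re H'<0$ near $q_2$. For $y\ge y_0$, after decreasing $\eta$, it follows from
\[
0<\pm(2\pi-\alpha(t^\pm))\le4\eta\sqrt{1+y^2}/y<\pi .
\]
Negative $y$ follow by conjugation. Moreover $\alpha(t^\pm)\to2\pi\mp4\arctan\eta$ as $y\to\infty$, so $\pm\Re H(t^\pm)\le-c(1+|t^\pm|)^4$. This inequality persists for nearby parameters, since $\partial_rH$ and $\partial_\nu H$ are $\Boh(1+|t|^2)$. By \eqref{H}, we may take $\Gamma^\pm=\mathsf z(t^\pm(\R))$, with $\eta'=3\arctan\eta$.
\end{proof}

Let $\Delta^+$ consist of the two rays $1+e^{\pm i\beta}\R_+$, and let $\Delta^-=-\Delta^+$. We fix $\beta\in(0,\pi/8]$ so small that these rays do not meet $\Gamma^+\cup\Gamma^-$.

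\begin{proposition}\label{propDelta}
There is $c=c(\beta)>0$ such that, for all $(r,\nu)\in\mathcal D$,
\[
\Re(\lambda_1-\lambda_2)\ge c\,\delta_+|z-1|^{\frac12}\ \text{ on }\Delta^+,\qquad
\Re(\lambda_1-\lambda_3)\ge c\,\delta_-|z+1|^{\frac12}\ \text{ on }\Delta^- .
\]
\end{proposition}
\begin{proof}
By conjugation and the symmetry $(z,\nu)\mapsto(-z,-\nu)$, it suffices to take $z\in-1-e^{i\beta}\R_+$. Then $t=w_2(z)$ lies in the upper half-plane and $(t-2)(t+1)^2=-2(z+1)$. By continuity from $t=2$, we have $\arg(t-2)+2\arg(t+1)=\beta$. Hence $\beta/3\le\arg(t-2)\le\beta$, and $\beta/6\le\alpha(t)\le4\beta$.

Since $\Re t>2$, we have $|t-q_1|\ge|t+1|/2$ and
\[
|t-q_2||t-q_3|\ge(2-q_2)(2-q_3)=\frac{Q(2)}{2-q_1}\ge\delta_- .
\]
Thus $|H(t)|\ge c\,\delta_-|z+1|^{1/2}$, and the claim follows from \eqref{H} and \eqref{alpha}.
\end{proof}

\section{Asymptotic analysis of the Riemann-Hilbert problem for $Y$}\label{sec4}
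Let $\mathcal K\subset\mathcal D$ be compact. Cover it by finitely many of the neighbourhoods of Proposition \ref{propGamma}, and work in one of them. We assume $\delta>0$ and put
\[
\eps_\pm=\frac1{n\delta_\pm^{3/2}},\qquad \eps=\frac1{n\delta^{3/2}} .
\]
Note that $1/n$ and $1/(n\delta)$ are $\Boh(\eps)$. Estimates as $\eps\to0$ are uniform on $\mathcal K$. Statements as $z\to\infty$ are made for fixed parameters.

\subsection{First transformation: $Y\to X$}
Orient $\Gamma^\pm$ upwards and $\Delta^\pm$ from left to right. These contours cut each of the half-planes $\pm\Im z>0$ into five regions. Let $\mathsf T(z)$ take in them, from right to left, the values
\[
I-E_{23}\mp E_{21},\qquad I-E_{23},\qquad I,\qquad I-E_{32},\qquad I-E_{32}\mp E_{31}.
\]
Define
\[
X(z)=\begin{cases}Y(z)\Psi^\uparrow(m+sz)\mathsf T(z),&\Im z>0,\\ Y(z)\Psi^\downarrow(m+sz)\mathsf T(z),&\Im z<0.\end{cases}
\]
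The jump of $Y$ reads $Y_+\Psi^\uparrow=Y_-\Psi^\downarrow$, so $X$ has no jump on $(-1,1)$. Its jumps are $J_0$ on $(1,\infty)$, $J_3$ on $(-\infty,-1)$, and
\[
I+E_{21}\text{ on }\Delta^+,\qquad I+E_{31}\text{ on }\Delta^-,\qquad I+E_{23}\text{ on }\Gamma^+,\qquad I-E_{32}\text{ on }\Gamma^- .
\]

For large $z$, the function $X$ differs from $Y(z)\Psi(m+sz)$ at most by a right factor $I\pm E_{jk}$. The factors with $jk=21,23,32,31$ occur only where $|\arg z|$ lies, up to $o(1)$, in
\[
[\beta,\tfrac\pi4],\qquad[\tfrac\pi4,\tfrac\pi2-\eta'],\qquad[\tfrac\pi2+\eta',\tfrac{3\pi}4],\qquad[\tfrac{3\pi}4,\pi-\beta],
\]
respectively. In each case $e^{\theta_j-\theta_k}$ decays exponentially. Hence $X$ has the behaviour \eqref{Psiinf} with $x=m+sz$.

\subsection{Global parametrix}
Let $\varphi_j$ be the square root of $w_j'=\frac2{3(1-w_j^2)}$ for which $\varphi_1$, $i\varphi_2$ and $-i\varphi_3$ are positive on $(-1,1)$. Let $N$ be the matrix with columns
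\[
N_j(z)=\varphi_j(z)\,\mathsf N\,(1,w_j(z),w_j(z)^2)^t,
\]
where the constant matrix $\mathsf N$ is chosen so that $N(0)=I$. The matrix $N$ does not depend on the parameters. By \eqref{wloc}, there are vectors $\mathbf b^\pm$ such that
\begin{equation}\label{Nloc}
(1-z)^{\frac14}(N_1,N_2)\to\mathbf b^+(1,-i)\ \ (z\to1),\qquad (1+z)^{\frac14}(N_1,N_3)\to\mathbf b^-(1,i)\ \ (z\to-1).
\end{equation}
Across each cut, two columns are exchanged up to sign, and \eqref{Nloc} determines the signs. The result is that $N$ has the jump $J_0$ on $(1,\infty)$ and $J_3$ on $(-\infty,-1)$.

Inverting the Vandermonde matrix by Lagrange interpolation gives
\begin{equation}\label{Szego}
\frac{\left(N(\xi)^{-1}N(z)\right)_{jk}}{\xi-z}=\frac{\varphi_j(\xi)\varphi_k(z)}{w_j(\xi)-w_k(z)} .
\end{equation}
This is the genus zero case of Korotkin's Szeg\H o kernel formula \cite{Kor}. The right-hand side changes sign under $(\xi,j)\leftrightarrow(z,k)$. Taking $\xi=0$, we find $N^{-1}=N^t$. In particular,
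\begin{equation}\label{zerodiag}
(N^{-1}N')_{jj}=0,\qquad j=1,2,3.
\end{equation}
Also $|N^{\pm1}|=\Boh(|z-1|^{-1/4}+|z+1|^{-1/4}+|z|^{1/3})$.

Put $W=N\diag(w_1,w_2,w_3)N^{-1}$. If $\mathsf p$ is a polynomial of degree at most $4$, then $\mathsf p(W)$ has no jumps, has removable singularities at $\pm1$, and is $\Boh(z^2)$. It is therefore a symmetric matrix polynomial in $z$ of degree at most $2$.

\subsection{Second transformation: $X\to S$}
The matrix $Z$ has the jumps $J_0$ and $J_3$ on the two real half-lines. Hence
\[
\Psi_\infty Z(m+sz)e^{\Theta(m+sz)-G(z)}N(z)^{-1}
\]
is single-valued near infinity. By Lemma \ref{leminf}, it and its inverse are $\Boh(z^{2/3})$. So it is analytic at infinity, with an invertible value $S_\infty$. Define
\[
S=S_\infty^{-1}Xe^{-G}.
\]
Then $S=(I+\Boh(z^{-1}))N$ at infinity, and $S$ has the same jumps as $N$ on the real line. Its other jumps are $I+V$, where
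\begin{equation}\label{V}
V=\begin{cases}e^{n(\lambda_2-\lambda_1)}E_{21}&\text{on }\Delta^+,\\ e^{n(\lambda_3-\lambda_1)}E_{31}&\text{on }\Delta^-,\end{cases}\qquad
V=\begin{cases}e^{n(\lambda_2-\lambda_3)}E_{23}&\text{on }\Gamma^+,\\ -e^{n(\lambda_3-\lambda_2)}E_{32}&\text{on }\Gamma^-.\end{cases}
\end{equation}

\subsection{Local parametrices near $\pm1$}
Put $u^+=\frac n2(\lambda_1-\lambda_2)$ and $u^-=\frac n2(\lambda_1-\lambda_3)$. Since $w_2(z)=-w_3(-z)=2-\frac29(z+1)+\cdots$ near $-1$, formula \eqref{H} gives
\begin{equation}\label{u}
u^\pm(z)=\sqrt6\,n(1\mp z)^{\frac12}\left(\delta_\pm+\Boh(1\mp z)\right).
\end{equation}
The last factor is analytic in a fixed disk about $\pm1$ and affine in $(r,\nu)$. Let
\[
U^\pm=\{z:|z\mp1|<\kappa\delta_\pm\}.
\]
We fix $\kappa>0$, independent of the parameters, so small that the following hold. The closed disks do not meet $\Gamma^+\cup\Gamma^-$. The map $(u^\pm)^2$ is conformal on $U^\pm$ and sends $\Delta^\pm\cap U^\pm$ into the sectors $\pi-2\beta\le|\arg|\le\pi-\beta/2$. On $\partial U^\pm$, the product $\eps_\pm|u^\pm|$ lies between two positive constants.

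For a $2\times2$ matrix $M$, let $M^{[1,j]}$ be the $3\times3$ matrix that acts as $M$ on the coordinates $1,j$ and as the identity on the remaining one. With $\mathcal M$ from Appendix \ref{appA}, set
\[
P^-=N\,\mathcal M(u^-)^{[1,3]}\ \text{ in }U^-,\qquad P^+=N\left(\sigma_3\mathcal M(u^+)\sigma_3\right)^{[1,2]}\ \text{ in }U^+ .
\]
Here the two non-real jump contours of the Bessel parametrix are taken along the image of $\Delta^\pm$.

By \eqref{M}, $P^-=E\,(\Phi((u^-)^2)e^{-u^-\sigma_3})^{[1,3]}$, where
\[
E=N\left(\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&-i\\-i&1\end{smallmatrix}\right)(\pi u^-)^{\sigma_3/2}\right)^{[1,3]}.
\]
The function $E$ has no jump and is $\Boh(|z+1|^{-1/2})$, so it is analytic in $U^-$. Thus $P^-$ has the jumps of $S$ and a logarithmic singularity. The same holds for $P^+$. There the conformal map reverses the orientation of the contours, and conjugation by $\sigma_3$ compensates for this.

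\subsection{Final transformation}
Let $R=S(P^\pm)^{-1}$ in $U^\pm$, and $R=SN^{-1}$ elsewhere. The jump contour $\Sigma_R$ consists of $\Gamma^\pm$, $\Delta^\pm\setminus U^\pm$ and the clockwise circles $\partial U^\pm$. Extend \eqref{V} by setting $V=N^{-1}P^\pm-I$ on $\partial U^\pm$.

\begin{rhp}\label{rhpR}
The function $R$ is analytic off $\Sigma_R$, satisfies $R_+=R_-(I+NVN^{-1})$ on $\Sigma_R$, and is $I+\Boh(z^{-1})$ at infinity.
\end{rhp}

All transformations are invertible, so a solution of this problem gives a solution of RH problem \ref{rhpY}. We first describe the formal solution. On the circles, \eqref{Mexp} gives $V\sim\sum_{k\ge1}V_k$, where $V_k$ is a constant matrix times $(u^\pm)^{-k}$. We set $V_k=0$ on the rest of $\Sigma_R$. By the first identity in \eqref{Msym}, $\mathsf J_k=NV_kN^{-1}$ extends meromorphically to $U^\pm$, with its only pole at $\pm1$. Define $R_0=I$ and, recursively,
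\begin{equation}\label{Rk}
R_{k,+}-R_{k,-}=\sum_{i=1}^kR_{k-i,-}\mathsf J_i\quad\text{on }\partial U^\pm,\qquad R_k(\infty)=0 .
\end{equation}
Outside the disks, $R_k$ is the sum of the principal parts at $\pm1$ of the right-hand side. Put $\mathbf R(\hbar)=\sum_kR_k\hbar^k$, with $\hbar$ a formal variable. For a polynomial $\mathsf p$ of degree at most $4$, define $T_k[\mathsf p]$ by
\begin{equation}\label{Tk}
\sum_{k\ge1}T_k[\mathsf p]\hbar^k=[z^{-1}]\tr\left(\mathbf R^{-1}\mathbf R'\,\mathsf p(W)\right).
\end{equation}

\begin{lemma}\label{lemT}
For fixed $\mathsf p$, the quantity $n^kT_k[\mathsf p]$ is a polynomial in $r,\nu,1/\delta_\pm$, independent of $n$ and of the contours. It vanishes for even $k$. Moreover,
\begin{equation}\label{T1}
T_1[\mathsf p]=\frac{\mathsf p'(1)}{24n\delta_+}-\frac{\mathsf p'(-1)}{24n\delta_-}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{u}, the Laurent coefficients of $n^k\mathsf J_k$ are such polynomials. The recursion \eqref{Rk} preserves this property.

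Let $\mathbf J(\hbar)=I+\sum_k\mathsf J_k\hbar^k$. By \eqref{Msym} and $N^{-1}=N^t$, we have $\mathbf J(\hbar)\mathbf J(-\hbar)^t=I$. So each coefficient of $\mathbf R(\hbar)\mathbf R(-\hbar)^t$ has no jump, and this product equals $I$. Differentiating in $z$ gives
\[
(\mathbf R^{-1}\mathbf R')(-\hbar)^t=-(\mathbf R^{-1}\mathbf R')(\hbar).
\]
As $\mathsf p(W)$ is symmetric, \eqref{Tk} is odd in $\hbar$.

For the matrix $M_1$ in \eqref{Mexp} we have $(1,i)M_1(1,i)^t=\frac14$. Hence \eqref{Nloc} and \eqref{u} give, outside the disks,
\[
R_1(z)=\sum_\pm\frac{\mp\,\mathbf b^\pm(\mathbf b^\pm)^t}{4\sqrt6\,n\delta_\pm(z\mp1)},\qquad\text{so}\qquad
T_1[\mathsf p]=\sum_\pm\frac{\pm(\mathbf b^\pm)^t\,\frac{\mathrm d}{\mathrm dz}\mathsf p(W)\big|_{z=\pm1}\,\mathbf b^\pm}{4\sqrt6\,n\delta_\pm}.
\]
A commutator with a diagonal matrix has zero diagonal, so $N_1^t\,\frac{\mathrm d}{\mathrm dz}\mathsf p(W)\,N_1=\mathsf p'(w_1)w_1'$. Multiply by $(1\mp z)^{1/2}$ and let $z\to\pm1$. By \eqref{wloc} the limit is $\mathsf p'(\pm1)/\sqrt6$, which proves \eqref{T1}.
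\end{proof}

On the circles, $NVN^{-1}$ has size $\eps_\pm\delta_\pm^{-1/2}$, which is large near the Airy regime. The next proposition needs only that $\eps$ be small.

\begin{proposition}\label{propR}
For sufficiently small $\eps$, RH problem \ref{rhpR} is solvable. Let $\mathsf p$ have degree at most $4$, and let $\|\mathsf p\|$ be the largest modulus of its coefficients. Then
\[
\tr\left(R^{-1}R'\,\mathsf p(W)\right)=\mathrm{const}+T[\mathsf p]z^{-1}+\Boh(z^{-2}),\qquad z\to+i\infty,
\]
where, for every fixed $k_0\geq 1$,
\begin{equation}\label{Test}
T[\mathsf p]=\sum_{k=1}^{k_0}T_k[\mathsf p]+\Boh\Big(\frac{\|\mathsf p\|\eps^{k_0}}{n\delta}\Big),\qquad T_k[\mathsf p]=\Boh\Big(\frac{\|\mathsf p\|\eps^{k-1}}{n\delta}\Big).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: a uniformly bounded operator.} Let $\mathsf C$ be the Cauchy transform on $\Sigma_R$, and let $\mathsf C_-$ be its boundary value on the $-$ side. Put
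\[
\mathcal Cf=\mathsf C_-(fN^{-1})\,N .
\]
To a row vector $f=(f_1,f_2,f_3)$ on $\Sigma_R$, associate the scalar function $\hat f$ on $\widehat\Sigma=\mathsf z^{-1}(\Sigma_R)$ given by $\hat f(w_j(z))=f_j(z)/\varphi_j(z)$. Since $\mathrm dw_j=\varphi_j^2\ud z$, this map is an isometry of $L^2$ spaces. By \eqref{Szego},
\[
\widehat{\mathcal Cf}(w)=\frac1{2\pi i}\int_{\widehat\Sigma}\frac{\hat f(w')}{w'-w_-}\ud w' .
\]
Thus $\mathcal C$ is unitarily equivalent to the ordinary Cauchy operator on $\widehat\Sigma$.

The set $\widehat\Sigma$ lies in the union of two parts. One consists of finitely many fixed smooth arcs with limiting tangents at infinity. The other consists of the curves $|\mathsf z(w)\mp1|=\kappa\delta_\pm$, which are algebraic of degree $6$. So the length of $\widehat\Sigma$ in any disk is at most a fixed multiple of the radius; for the algebraic curves this follows from Crofton's formula. David's theorem \cite{David} bounds the $L^2$ norm of the Cauchy operator on such curves in terms of that multiple. Therefore $\|\mathcal C\|=\Boh(1)$.

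\emph{Step 2: bounds for $V$.} Let $\varpi=\eps_\pm$ on $\partial U^\pm$, and $\varpi=|V|^{1/2}$ on the rest of $\Sigma_R$. On $\Gamma^\pm$, \eqref{estGamma} gives $\varpi\le e^{-cn(1+|z|)^{4/3}}$. On $\Delta^\pm\setminus U^\pm$, write $|z\mp1|=\delta_\pm\tau$ with $\tau\ge\kappa$. Then Proposition \ref{propDelta} gives $\varpi\le e^{-c\sqrt\tau/\eps_\pm}$. Together with the bound on $N$, this yields
\begin{equation}\label{weight}
\|\varpi\|_\infty=\Boh(\eps),\qquad
\int_{\Sigma_R}(1+|z|)^2|N|^2\varpi\,|\mathrm dz|=\Boh\Big(e^{-cn}+\sum_\pm\delta_\pm^{\frac12}\eps_\pm\Big)=\Boh\Big(\frac1{n\delta}\Big).
\end{equation}
By the same bounds and \eqref{Mexp}, we have on all of $\Sigma_R$
\begin{equation}\label{Vexp}
V=\sum_{k=1}^{k_0}V_k+\Boh(\eps^{k_0}\varpi),\qquad V_k=\Boh(\eps^{k-1}\varpi).
\end{equation}

\emph{Step 3: solvability.} The operator $\mathcal C_Vf=\mathcal C(fV)$ has norm $\Boh(\eps)$, and $NV\in L^2$. So $\mu=\sum_{l\ge0}\mathcal C_V^lN$ solves $\mu=N+\mathcal C_V\mu$. Then $R=I+\mathsf C(\mu VN^{-1})$ has $R_-=\mu N^{-1}$ and the required jump. As usual, the boundary values are classical and the normalization holds in all directions. This is because the jumps are analytic, and they decay in thin sectors about the unbounded arcs.

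As $z\to+i\infty$ we have the differentiable expansion $R=I+\mathsf R^{(1)}z^{-1}+\mathsf R^{(2)}z^{-2}+\Boh(z^{-3})$, with
\begin{equation}\label{moments}
\mathsf R^{(j)}=-\frac1{2\pi i}\sum_{l\ge1}\int_{\Sigma_R}\xi^{j-1}(\mathcal C_V^{l-1}N)VN^{-1}\ud\xi .
\end{equation}

\emph{Step 4: expansion.} Suppose that $|A_i|\le a_i\varpi$ for $i=1,\dots,l$. Then, for $j=1,2$ and a uniform constant $c_1$,
\begin{equation}\label{multi}
\left|\int_{\Sigma_R}\xi^{j-1}(\mathcal C_{A_{l-1}}\cdots\mathcal C_{A_1}N)A_lN^{-1}\ud\xi\right|\le c_1^l\,a_1\cdots a_l\,\frac{\eps^{l-1}}{n\delta}.
\end{equation}
For $l=1$ this is \eqref{weight}. For $l\ge2$ use the Cauchy-Schwarz inequality. By \eqref{weight}, the $L^2$ norms of $NA_1/a_1$ and $\xi^{j-1}A_lN^{-1}/a_l$ are $\Boh(\sqrt{\eps/(n\delta)})$, and each intermediate operator has norm $\Boh(a_i\eps)$.

By \eqref{multi}, the terms with $l>k_0$ in \eqref{moments} sum to $\Boh(\eps^{k_0}/(n\delta))$. In the other terms insert \eqref{Vexp}. The products of $V_{k_1},\dots,V_{k_l}$ with $k_1+\dots+k_l=k$ reproduce the recursion \eqref{Rk}. They therefore sum to the coefficient $\mathsf R^{(j)}_k$ of $z^{-j}$ in $R_k$. Hence
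\[
\mathsf R^{(j)}=\sum_{k=1}^{k_0}\mathsf R_k^{(j)}+\Boh\Big(\frac{\eps^{k_0}}{n\delta}\Big),\qquad \mathsf R^{(j)}_k=\Boh\Big(\frac{\eps^{k-1}}{n\delta}\Big).
\]
Finally,
\[
R^{-1}R'=-\mathsf R^{(1)}z^{-2}+\left((\mathsf R^{(1)})^2-2\mathsf R^{(2)}\right)z^{-3}+\Boh(z^{-4}),
\]
and $\mathsf p(W)$ has degree at most $2$. Since $1/(n\delta)=\Boh(\eps)$, we obtain \eqref{Test}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}
\subsection{Asymptotics of the derivatives of $F$}
Let $\eps$ be small, so that Propositions \ref{propdiff} and \ref{propR} apply. We evaluate \eqref{diffid} along $z\to+i\infty$. There $\mathsf T=I$, so $Y=S_\infty S\phi^{-1}$ with $\phi=\psi e^{-G}$. Consequently,
\begin{equation}\label{three}
\tr\left(Y^{-1}Y'\partial\psi\,\psi^{-1}\right)=\tr\left(Y^{-1}Y'\partial\phi\,\phi^{-1}\right)+\tr\left(S^{-1}S'\partial G\right)-\tr\left(\phi^{-1}\phi'\partial G\right).
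\end{equation}

By \eqref{Psiinf} and Lemma \ref{leminf}, $\phi^{\pm1}=\Boh(z^{1/3})$, locally uniformly for complex parameters near the given ones. Cauchy's estimate gives $\partial\phi=\Boh(z^{1/3})$. As $Y^{-1}Y'=\Boh(z^{-2})$, the first term in \eqref{three} is $\Boh(z^{-4/3})$.

By $S=RN$ and \eqref{zerodiag}, the second term equals $\tr(R^{-1}R'\,(\partial g)(W))$. It contributes $T[\partial g]$.

By Lemma \ref{lemdiag}, \eqref{bk} and $y^{-7}x'(w)\sim3/(nw^5)$, the third term is
\[
-\tr\left(\phi^{-1}\phi'\partial G\right)=\sum_{j=1}^3\Big(n\sum_{k=1}^4kb_kw_j^{-k-1}+\frac{1+o(1)}{9n}w_j^{-5}\Big)(\partial g)(w_j)\,w_j' .
\]
The sum $\sum_jw_j^kw_j'$ is a polynomial in $z$ for $k\ge0$, equals $1/z$ for $k=-1$, and is $o(1/z)$ for $k<-1$. So the third term contributes
\[
n\left(-3b_1\,\partial(n\nu)-3b_2\,\partial(n(2-r))+3b_4\,\partial n\right)+\frac{\partial n}{12n}=\partial\Big(n^2f_0+\frac1{12}\ln n\Big).
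\]
The last equality amounts to the polynomial identities
\[
\partial_\nu f_0=-3b_1,\qquad \partial_rf_0=3b_2,\qquad 2f_0=-3\nu b_1-3(2-r)b_2+3b_4,
\]
which follow from \eqref{f0} and Lemma \ref{leminf}. We have proved the exact formula
\[
\partial F=\partial\Big(n^2f_0+\frac1{12}\ln n\Big)+T[\partial g].
\]

Since $g'(\pm1)=\mp3n\delta_\pm$, formula \eqref{T1} gives $T_1[\partial g]=-\frac18\partial\ln(n^2\delta_+\delta_-)$. Put
\[
\mathcal E(n,r,\nu)=F-n^2f_0+\frac16\ln n+\frac18\ln(\delta_+\delta_-).
\]
Lemma \ref{lemT} and \eqref{Test} with $k_0=2\ell$ now yield
\begin{equation}\label{dE}
\partial\mathcal E=\sum_{k=1}^{\ell-1}T_{2k+1}[\partial g]+\Boh\Big(\frac{\|\partial g\|\eps^{2\ell}}{n\delta}\Big).
\end{equation}

\subsection{Integration}
First fix $(r,\nu)\in\mathcal D$ with $\delta>0$, and take $\partial=\partial_n$, so that $\partial g=g/n$. Define
\begin{equation}\label{fk}
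f_k=-\frac{n^{2k+1}}{2k}T_{2k+1}[g/n],\qquad k\ge1 .
\end{equation}
By Lemma \ref{lemT}, these are polynomials in $r,\nu,1/\delta_\pm$. Integrating \eqref{dE} from $n$ to $\infty$ gives, for some $C_0(r,\nu)$,
\begin{equation}\label{pointwise}
\mathcal E(n,r,\nu)=C_0(r,\nu)+\sum_{k=1}^{\ell-1}f_k(r,\nu)n^{-2k}+\Boh(n^{-2\ell}).
\end{equation}

Next we obtain uniformity. The set $\mathcal D$ is star-shaped about the origin, because $(1+\tau r)^3/\tau^2$ decreases on $0<\tau\le1$ when $-1<r\le1$. We may therefore enlarge $\mathcal K$ to a star-shaped compact subset of $\mathcal D$. At the point $(\tau r,\tau\nu)$, $0\le\tau\le1$, the value of $\delta$ is $\delta_\tau=1-\tau+\tau\delta\ge\delta/2$. So \eqref{dE} applies along the whole segment, with $\partial=\partial_\tau$ and $\|\partial g\|=\Boh(n)$. Since
\[
\int_0^1\delta_\tau^{-3k-1}\ud\tau=\Boh(\delta^{-3k}),\qquad k\ge1,
\]
we get, uniformly on $\mathcal K$,
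\begin{equation}\label{segment}
\mathcal E(n,r,\nu)-\mathcal E(n,0,0)=\sum_{k=1}^{\ell-1}\tilde f_k(r,\nu)n^{-2k}+\Boh(\eps^{2\ell}),\qquad \tilde f_k=\Boh(\delta^{-3k}).
\end{equation}
Comparison with \eqref{pointwise} at fixed $(r,\nu)$ shows that $C_0(r,\nu)=C_0(0,0)=:C_0$ and $\tilde f_k=f_k-f_k(0,0)$. Adding \eqref{pointwise} at the origin to \eqref{segment} proves \eqref{uniform}, with an absolute constant $C_0$ still to be found.

\subsection{Evaluation of the constant}
Let $F_{\rm TW}(x)$ be the determinant of the Airy kernel on $(x,\infty)$. By \cite{DIK,BBD},
\begin{equation}\label{TWtail}
\ln F_{\rm TW}(-L)=-\frac{L^3}{12}-\frac18\ln L+\frac1{24}\ln2+\zeta'(-1)+o(1),\qquad L\to+\infty .
\end{equation}
Fix a large $L$ and take
\begin{equation}\label{Airyscale}
m=0,\qquad\rho=3b^2,\qquad s=2b^3+(3b)^{\frac13}L,\qquad b\to+\infty .
\end{equation}
Then $n\sim b^4$ and $\delta_\pm=1-r\sim3^{-2/3}b^{-8/3}L$. Hence $n^2\delta^3\to L^3/9$, and
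\[
n^2f_0\to-\frac{L^3}6,\qquad -\frac16\ln n-\frac18\ln(\delta_+\delta_-)=-\frac1{12}\ln(n^2\delta^3)\to-\frac14\ln L+\frac16\ln3 .
\]
By Proposition \ref{propAiry}, $F\to2\ln F_{\rm TW}(-L)$. Apply \eqref{uniform} with $\ell=1$ and $\mathcal K=[0,1]\times\{0\}$, and let $b\to\infty$. This gives
\[
2\ln F_{\rm TW}(-L)=-\frac{L^3}6-\frac14\ln L+\frac16\ln3+C_0+\Boh(L^{-3}),
\]
with an implied constant independent of $L$. Letting $L\to\infty$ and using \eqref{TWtail}, we obtain \eqref{C0}. Theorem \ref{thm2} is proved.

Under the hypotheses of Theorem \ref{thm1}, we have $r\to0$, and $27\nu^2=12m^2/s^2$ stays below a constant less than $2$. So for large $s$ the point $(r,\nu)$ lies in a compact subset of $\mathcal D$ on which $\delta$ is bounded below. By \eqref{vars},
\[
n^2f_0=n^2\Big(-\frac98+3r-\frac94r^2+\frac38r^4-\frac92\nu^2+\frac92r\nu^2\Big)
=-\frac{9s^{\frac83}}{2^{\frac{17}3}}+\frac{\rho s^2}4-\frac{\rho^2s^{\frac43}}{2^{\frac{10}3}}+\frac{\rho^4}{216}-\frac{m^2s^{\frac23}}{2^{\frac53}}+\frac{\rho m^2}6,
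\]
and $-\frac16\ln n=-\frac29\ln s+\frac29\ln2$. Thus \eqref{uniform} with $\ell=1$ is \eqref{new}, with $C=C_0+\frac29\ln2$. This is \eqref{C}, and Theorem \ref{thm1} is proved. \qed

\appendix
\section{Bessel parametrix}\label{appA}
Take two simple curves from infinity to $0$, one in each of the sectors $\pi-2\beta\le\pm\arg\xi\le\pi-\beta/2$. With $u=\xi^{1/2}$, define, to the right of these curves,
\[
\Phi(\xi)=\begin{pmatrix}I_0(u)&\frac i\pi K_0(u)\\ \pi iuI_1(u)&uK_1(u)\end{pmatrix},
\]
where $I_j$ and $K_j$ are modified Bessel functions. Between the curves and the negative axis, for $\pm\Im\xi>0$, multiply this matrix on the right by $\left(\begin{smallmatrix}1&0\\\mp1&1\end{smallmatrix}\right)$. By \cite{KMVV} (see also \cite[Appendix A]{DXZ}), $\det\Phi=1$ and $\Phi=\Boh(\ln|\xi|)$ at $0$. With all contours oriented towards $0$, the jump of $\Phi$ is $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on the two curves and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the negative axis. Put
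\begin{equation}\label{M}
\mathcal M(u)=\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}(\pi u)^{\sigma_3/2}\Phi(u^2)e^{-u\sigma_3}.
\end{equation}
Write $K_j(u)\sim\sqrt{\pi/(2u)}\,e^{-u}k_j(u)$, where $k_0=1-\frac1{8u}+\cdots$ and $k_1=1+\frac3{8u}+\cdots$. As $u\to\infty$, uniformly in the direction and in the choice of curves,
\begin{equation}\label{Mexp}
\mathcal M(u)\sim\frac12\begin{pmatrix}(k_0+k_1)(-u)&i(k_0-k_1)(u)\\-i(k_0-k_1)(-u)&(k_0+k_1)(u)\end{pmatrix}=I+\sum_{k\ge1}\frac{M_k}{u^k},\qquad
M_1=\frac18\begin{pmatrix}-1&-2i\\-2i&1\end{pmatrix}.
\end{equation}
This formula and $\det\mathcal M=1$ give the identities of formal series
\begin{equation}\label{Msym}
\mathcal M(-u)=\sigma_2\mathcal M(u)\sigma_2,\qquad \mathcal M(u)\mathcal M(-u)^t=I .
\end{equation}

\section{The Airy limit}
The following factorization is due to Bertola and Cafasso \cite[Theorem 5.1]{BC}. The value of $C$ depends on its exact normalization, so we include a short proof. As in \cite{BC}, we pass to an operator on the contours of integration.

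\begin{proposition}\label{propAiry}
For fixed $L\in\R$, in the limit \eqref{Airyscale}, $e^{F(s,0;\rho)}\to F_{\rm TW}(-L)^2$.
\end{proposition}
\begin{proof}
Let $\gamma_0=1+e^{\pm\pi i/4}\R_+$ and $\gamma_1=e^{\pm3\pi i/5}\R_+$, each a pair of rays oriented upwards. Put $\gamma=b+(3b)^{-1/3}\gamma_0$, orient $-\gamma$ downwards, and let $\Omega(\mu)=\frac14\mu^4-\frac\rho2\mu^2$. Then
\[
K^\Pe(x,y;\rho)=\frac1{(2\pi i)^2}\int_{\gamma\cup(-\gamma)}\int_{i\R}\frac{e^{\Omega(\mu)+y\mu-\Omega(\lambda)-x\lambda}}{\mu-\lambda}\ud\lambda\ud\mu .
\]
Indeed, $\partial_\mu+\partial_\lambda$ applied to the integrand has integral zero, and this identity is \eqref{kernel}.

Let $\mu_*=\pm\mu$ for $\mu\in\pm\gamma$. The operator $K^\Pe$ on $L^2(-s,s)$ is a product of two Hilbert-Schmidt operators through $L^2(\gamma\cup(-\gamma))$, the right factor having kernel $e^{y\mu+(\Omega(\mu)-s\mu_*)/2}$. Exchanging the factors preserves the determinant and gives the kernel
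\begin{equation}\label{dual}
\sum_\pm\frac{\pm e^{s(\pm\mu-\mu_*)}}{(2\pi i)^2}\int_{i\R}\frac{e^{\frac12\Xi(\mu_*)+\frac12\Xi(\mu'_*)-\Xi(\pm\lambda)}}{(\mu-\lambda)(\mu'-\lambda)}\ud\lambda ,
\end{equation}
where $\Xi(\mu)=\Omega(\mu)+s\mu-\Omega(b)-sb$. A direct computation gives
\[
\Xi\big(b+(3b)^{-\frac13}v\big)=a(v)+\tfrac14(3b)^{-\frac43}v^4,\qquad a(v)=\tfrac13v^3+Lv .
\]

In the term with sign $\pm$, deform $i\R$ to $\pm(b+(3b)^{-1/3}\gamma_1)$. No pole is crossed. Use $v$ as the variable on all contours, and split $e^{-\Xi}$ into two equal factors. Each term of \eqref{dual} is then a product of two Hilbert-Schmidt operators. We note three facts about their kernels.
\begin{itemize}
\item $\Re v^4$ is bounded above on $\gamma_0$ and below on $\gamma_1$, so the exponentials involving $\Xi$ are $\Boh(e^{-c|v|^3})$ uniformly in $b$.
\item The factor $e^{s(\pm\mu-\mu_*)}$ equals $1$ on $\pm\gamma$ and has modulus at most $1$ on $\mp\gamma$.
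\item After rescaling, $|\mu-\lambda|\ge1$ for $\mu\in\pm\gamma$, while $|\mu-\lambda|\ge cb^{4/3}$ for $\mu\in\mp\gamma$.
\end{itemize}
By dominated convergence, the factors converge in Hilbert-Schmidt norm. So \eqref{dual} converges in trace norm to the direct sum of two copies of the operator on $L^2(\gamma_0)$ with kernel
\[
\frac1{(2\pi i)^2}\int_{\gamma_1}\frac{e^{\frac12a(v)+\frac12a(v')-a(u)}}{(v-u)(v'-u)}\ud u .
\]
The same exchange of factors, applied on $(-L,\infty)$ to the Airy kernel
\[
\frac1{(2\pi i)^2}\int_{\gamma_0}\int_{\gamma_1}\frac{e^{v^3/3-yv-u^3/3+xu}}{v-u}\ud u\ud v,
\]
produces exactly this operator. Its determinant is therefore $F_{\rm TW}(-L)$.
\end{proof}

\end{document}
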